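\documentclass[12pt,a4paper]{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\El}{\mathcal{E}}

\title{\large\bf Quantum mechanics in the $K$-field formalism:\\
necessary and sufficient conditions of geometrization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The $K$-field programme asks for a four-dimensional geometry in which a massive particle moves along isotropic geodesics, as a photon does, and obeys a free wave equation. We find all gravitational and nonvanishing electromagnetic fields that allow such motion, and all metrics and connections that realize it. No symmetry is assumed. These fields include the stationary ones and a time-dependent family containing arbitrary functions of four variables, and the Jacobi--Maupertuis principle extends to all of them. If four speeds can be geometrized in one reference frame then every speed can, while three are not enough. In any stationary field we obtain the Klein--Gordon equation at a given energy exactly, as the free wave equation of such a geometry for a density of imaginary weight. We also find all the fields for which neither torsion nor nonmetricity is needed.
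\end{abstract}

n1. In \cite{K} Korotchenko represented classical trajectories in a potential field, referred to one inertial frame, as isotropic (null) geodesics of a space with the metric $v^2dt^2-d{\bf x}^2$, where $v$ is the particle speed. The mixed components of the metric were set to zero, and the connection had both torsion and nonmetricity. The quantum equations were to appear as free wave equations of this geometry, but that paper does not derive them. Nor does it decide which fields can be treated, or which features of the construction are forced.

We answer these questions for a spinless charged particle in an arbitrary curved space-time.

\medskip
n2. The de Broglie hypothesis is understood in \cite{K} as a demand that massive particles be described in the same terms as photons. We first make its classical part precise.

Let $g$ be a time-oriented metric of signature $(+,-,-,-)$ on a connected four-manifold $M$, with Levi-Civita connection $\nabla$. All objects are smooth and all constructions are local. We put $c=m=1$, fix a unit of length, and absorb the factor $-e/m$ into the potential $A$ and the field $F=dA$. We write $X^\flat=g(X,\cdot)$ and $\iota_XF=F(X,\cdot)$. A {\em world line} is a curve whose future-directed tangent $u=dx/d\tau$ satisfies
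\begin{equation}\label{lor}
 g(\nabla_uu,\cdot)=\iota_uF,\qquad g(u,u)=1 .
\end{equation}
World lines are the extremals of the Lagrangian $\sqrt{g(\dot x,\dot x)}-A(\dot x)$.

Let $G$ be another metric of the same signature on $M$, all of whose nonzero isotropic vectors are timelike for $g$. Let $D$ be a linear connection, with any torsion and nonmetricity. We call $(G,D)$ a {\em $K$-geometry} if every world line that is $G$-isotropic at one point
\begin{itemize}
\item[--] is $G$-isotropic at all its points, and
\item[--] is a geodesic (autoparallel) of $D$, up to parametrization.
\end{itemize}
Only the conformal class of $G$ enters this definition. As for photons, it concerns every isotropic direction at every point, that is, a five-parameter family of world lines. This is more than is asked when trajectories are represented one at a time, and our nonexistence statements refer to this definition.

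\medskip
n3. The correspondence that will be established is shown in Table 1. In it $U$ is a unit timelike vector field (a reference frame), and $\gamma>1$ is the Lorentz factor of the particle relative to $U$.

\begin{center}
\begin{tabular}{||p{52 true mm}|p{72 true mm}||}
\multicolumn{2}{r}{Table 1}\\
\hline
\multicolumn{1}{||c|}{photons} & \multicolumn{1}{c||}{massive charged particles}\\
\hline\hline
cone of $g$ & cone of $G=g-\gamma^{-2}U^\flat\otimes U^\flat$; no other form is possible (Theorem 1)\\
\hline
any space-time & exactly the fields (\ref{normal}) (Theorem 2)\\
\hline
one cone for all energies & in a given frame, at most three cones or one for every speed (Theorem 3)\\
\hline
d'Alembert equation & $G^{\mu\nu}D_\mu D_\nu\Psi=0$ for a density $\Psi$ of weight $i/\hbar$ (Theorem 4)\\
\hline
Levi-Civita connection & torsion alone or nonmetricity alone suffices; neither is needed exactly when $F=d(U^\flat/\gamma)$ (Theorems 1 and 5)\\
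\hline\hline
\end{tabular}
\end{center}

\medskip
n4. The closest earlier geometrizations are of three kinds. The lifts of Kaluza and Klein and of Eisenhart \cite{lift} give isotropic geodesics by adding dimensions. The Jacobi--Maupertuis metric is known for neutral \cite{Jac} and charged \cite{CGM} particles in stationary fields. It requires a Killing field, and its geodesics are the spatial projections of the world lines. The time-dependent version in \cite{CGG} passes through Eisenhart's lift. Finally, Novello and Bittencourt \cite{NB} and Trzetrzelewski \cite{Tr} stay in four dimensions and use metrics of Gordon's type \cite{Go}. There the metric, or the gauge, is adapted to a given trajectory or congruence, and the geodesics are not isotropic.

Several of our tools are borrowed. The calculation in Sec.~6 is a version, for charged particles and a single sphere of velocities, of that of Ehlers, Geren and Sachs for isotropic distribution functions \cite{EGS}. A similar calculation, with the tensor $G$ restricted to a hypersurface, occurs in the theory of massive particle surfaces \cite{KBG,CGM}. Identity (\ref{EL}) is essentially the computation of \cite{Tr}, and the freedom in the connection is described by a theorem of Matveev and Scholz \cite{MS}. Turning a scale connection into a phase by an imaginary exponent is London's reading of Weyl's theory \cite{Lo}. The trace of a connection has also often been identified with a potential, for instance in \cite{Po}. To our knowledge Theorems 1--5 are new, apart from these ingredients and the previously known cases of the Jacobi--Maupertuis principle.

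\medskip
n5. We begin with the metric. Let $(G,D)$ be a $K$-geometry, and fix a point where $F\ne0$. Define $\hat F$ by $g(\hat Fw,\cdot)=\iota_wF$. The difference $K(w)=D_ww-\nabla_ww$ is a vector-valued quadratic form in $w$. By (\ref{lor}), every future-directed $G$-isotropic vector satisfies
\begin{equation}\label{wedge}
 \sqrt{g(w,w)}\;\,w\wedge\hat Fw=-\,w\wedge K(w).
\end{equation}
The vector $\hat Fw$ is $g$-orthogonal to the timelike vector $w$, so $w\wedge\hat Fw$ vanishes only if $\hat Fw=0$. Since the cone spans the tangent space, $w\wedge\hat Fw$ does not vanish identically on it.

In a $G$-orthonormal basis, all isotropic directions but one are given by
\[
 w(z)=(1+|z|^2,\;2z_1,\;2z_2,\;1-|z|^2),\qquad z\in\mathbb R^2 .
\]
Squaring a suitable component of (\ref{wedge}) gives $g(w(z),w(z))f_1^2=f_2^2$, with polynomials $f_1\ne0$ and $f_2$. By unique factorization $f_1$ divides $f_2$, so $g(w(z),w(z))=f(z)^2$ for a polynomial $f$.

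The left side has degree four, and its quartic part is a multiple of $|z|^4$. Hence $f$ is a linear combination of $1,z_1,z_2,|z|^2$. In other words $f(z)=\theta(w(z))$ for a covector $\theta$. The quadratic form $g-\theta\otimes\theta$ then vanishes on the cone of $G$, and so
\begin{equation}\label{pencil}
 g-\theta\otimes\theta=\lambda G .
\end{equation}

Suppose that $F\neq0$ on a dense set. The condition that $g-\lambda G$ have rank at most one for some real $\lambda$ is closed, because $\lambda$ is an eigenvalue of $G^{-1}g$. So (\ref{pencil}) holds everywhere, the sign of $\theta\otimes\theta$ being fixed by the positivity of $g$ on the cone.

Since $g$ has rank four, $\lambda\ne0$. Since $\theta(w)^2=g(w,w)>0$ on the cone, the hyperplane $\ker\theta$ is spacelike for $G$. On it $g=\lambda G$, so the signature of $g$ forces $\lambda>0$, and $\theta$ is timelike for $g$. Rescaling $G$ and choosing the sign of $\theta$, we obtain
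\begin{equation}\label{G}
\begin{gathered}
 G=g-\theta\otimes\theta=v^2\,U^\flat\otimes U^\flat-q,\qquad \theta=U^\flat/\gamma,\\
 q=U^\flat\otimes U^\flat-g,\qquad v^2=1-\gamma^{-2}.
\end{gathered}
\end{equation}
Here $U$ is a future-directed unit vector, and $\gamma>1$ because $G$ is Lorentzian. The endomorphism $G^{-1}g$ has a triple eigenvalue and a simple one, whose ratio is $v^2<1$, and $U$ belongs to the simple one. Hence $U$, $\gamma$ and the rescaling are smooth.

Thus the form of the metric postulated in \cite{K} is forced, except that the frame $U$ need not be inertial. It may rotate, and then mixed components are present.

\medskip
n6. Next we ask when world lines stay on the cone of a metric (\ref{G}). Put $p=\sqrt{\gamma^2-1}$ and
\begin{equation}\label{hB}
 h=p^2q,\qquad B=F-d(\gamma U^\flat).
\end{equation}
The isotropic four-velocities are those with $g(U,u)=\gamma$. They have the form $u=\gamma U+pn$, where $g(U,n)=0$ and $q(n,n)=1$. Since $p>0$, they make up a regular level set in the bundle of unit vectors. This set is invariant if and only if the derivative of $g(U,u)-\gamma$ along (\ref{lor}) vanishes on it.

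Write $a=\iota_UdU^\flat=\Lie_UU^\flat$ and $\El=\iota_UF$. The tensors $a$, $\El$ and $\Lie_Uq$ all annihilate $U$, and
\begin{equation}\label{kin}
\begin{aligned}
 \Lie_Ug&=a\otimes U^\flat+U^\flat\otimes a-\Lie_Uq,\\
 \Lie_Uh&=2\gamma(U\gamma)\,q+p^2\Lie_Uq,\\
 \iota_UB&=\El+d\gamma-(U\gamma)U^\flat-\gamma a .
\end{aligned}
\end{equation}
Therefore, at $u=\gamma U+pn$,
\begin{align*}
 \frac{d}{d\tau}\big(g(U,u)-\gamma\big)
 &=\tfrac12(\Lie_Ug)(u,u)+F(u,U)-d\gamma(u)\\
 &=-\tfrac12p^2(\Lie_Uq)(n,n)-\gamma\,U\gamma+p\,(\gamma a-\El-d\gamma)(n)\\
 &=-\tfrac12(\Lie_Uh)(n,n)-p\,B(U,n).
\end{align*}
The parts even and odd in $n$ must vanish separately. So the cone is invariant if and only if
\begin{equation}\label{adm}
 \Lie_Uh=0,\qquad \iota_UB=0 .
\end{equation}
A pair $(U,\gamma)$ satisfying (\ref{adm}) will be called {\em admissible}.

\medskip
n7. We now construct the connection for an admissible pair. Let $\nabla^G$ be the Levi-Civita connection of $G$. Comparing the Euler--Lagrange expressions of the two sides of $\frac12G(u,u)=\frac12g(u,u)-\frac12\theta(u)^2$, we get, along any curve,
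\begin{equation}\label{EL}
 G(\nabla^G_uu,\cdot)=g(\nabla_uu,\cdot)-\frac{d(\theta(u))}{d\tau}\,\theta-\theta(u)\,\iota_ud\theta .
\end{equation}
On an isotropic world line $\theta(u)=1$. Hence
\begin{equation}\label{H}
 \nabla^G_uu=\hat Hu,\qquad\text{where}\quad H=F-d\theta,\quad G(\hat HX,\cdot)=\iota_XH .
\end{equation}
So these world lines are geodesics, with proper time as an affine parameter, of the connection
\[
 D^0_XY=\nabla^G_XY-\theta(X)\hat HY .
\]
Since $\hat H$ is skew with respect to $G$, we have $D^0G=0$. The symmetric part of $D^0$ has the same geodesics and no torsion.

Let $D$ be any other connection for which $(G,D)$ is a $K$-geometry, and let $L$ be the symmetric part of $D-D^0$. Then $L(w,w)$ is parallel to $w$ on the cone, so the isotropic geodesics of $\nabla^G$ are unparametrized geodesics of $\nabla^G+L$. Theorem 1 of \cite{MS} states that, for an indefinite metric in dimension at least three, this forces $L(X,Y)=\phi(X)Y+\phi(Y)X+G(X,Y)G^{-1}\chi$ with one-forms $\phi,\chi$. Conversely, such terms only reparametrize isotropic geodesics. The symmetric part of $D$ is therefore
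\begin{equation}\label{D}
\begin{split}
 D^{\rm s}_XY=\nabla^G_XY&-\tfrac12\big(\theta(X)\hat HY+\theta(Y)\hat HX\big)\\
 &+\phi(X)Y+\phi(Y)X+G(X,Y)\,G^{-1}\chi .
\end{split}
\end{equation}
Sections 5--7 prove the following.

\begin{theorem}
Every admissible pair gives a $K$-geometry with the metric (\ref{G}). The possible connections are exactly those whose symmetric part has the form (\ref{D}). Among them are a metric connection and a torsion-free one. If $F\ne0$ on a dense set, there are no other $K$-geometries, up to conformal rescaling of $G$.
\end{theorem}

Call the fields {\em stationary} if there is a future-directed timelike Killing field $Z$ with $\Lie_ZA=0$. Then the energy $E=g(Z,u)-A(Z)$ is conserved. Hence, for every $E$, the pair
\begin{equation}\label{stat}
 U=Z/|Z|,\qquad \gamma=(E+A(Z))/|Z|
\end{equation}
is admissible in the region $\gamma>1$. This covers arbitrary stationary gravitational, electric and magnetic fields.

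The setting of \cite{K} is Minkowski space with $U=\partial_t$. There (\ref{adm}) says that $\partial_t\gamma=0$ and $F=d\gamma\wedge dt+B$, with a static magnetic field $B$. The time dependence of $v$ allowed in \cite{K} is thus impossible in an inertial frame. It does occur in other frames, as we now show.

\medskip
n8. Equations (\ref{adm}) can be solved completely. Choose coordinates $(t,x^i)$ in which $U$ is a positive multiple of $\partial_t$, and let $\Sigma$ be the space of the $x^i$. Since $\iota_Uh=0$ and $dB=0$, equations (\ref{adm}) say exactly that $h$ and $B$ are pulled back from $\Sigma$. With $\beta=\gamma U^\flat$, the definitions (\ref{hB}) become
\begin{equation}\label{normal}
 g=\frac{\beta\otimes\beta}{\gamma^2}-\frac{h}{\gamma^2-1},\qquad F=d\beta+B .
\end{equation}
Conversely, take any Riemannian metric $h$ and closed two-form $B$ on $\Sigma$. Take also any function $\gamma>1$ and any one-form $\beta$ with $\beta(\partial_t)>0$ on $M$. Then (\ref{normal}) defines fields for which $U=\gamma\,\partial_t/\beta(\partial_t)$ and $\gamma$ are admissible.

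For instance, every metric $N^2dt^2-R^2h$ occurs, where $N$ and $R$ are arbitrary positive functions of all four coordinates. One takes $\gamma^2=1+R^{-2}$ and $F=d(N\gamma)\wedge dt+B$.

A generic metric, however, does not occur. In fixed arbitrary coordinates, the $k$-jet of (\ref{normal}) at a point is a smooth function of the $k$-jets of $\beta,\gamma,h_{ij}$ and the $(k+1)$-jets of the three functions $x^i$. For large $k$,
\[
 5\binom{k+4}{4}+6\binom{k+3}{3}+3\binom{k+5}{4}<10\binom{k+4}{4},
\]
so the jets obtained have measure zero among all $k$-jets of metrics.

To see the meaning of $h$ and $B$, write $B=db$ on $\Sigma$ and use the gauge $A=\beta+b$. Put $\gamma=\cosh y_0$ with $y_0>0$, and let $y\ge0$ be the rapidity of a future-directed timelike vector $w$ relative to $U$. Then $\beta(w)-\sqrt{h(w,w)}=\sqrt{g(w,w)}\cosh(y-y_0)$, and hence
\begin{align*}
 \sqrt{g(w,w)}-A(w)=&-\big(\sqrt{h(w,w)}+b(w)\big)\\
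 &-\sqrt{g(w,w)}\,\big(\cosh(y-y_0)-1\big).
\end{align*}
The last term is smooth near the cone $y=y_0$ and vanishes on it together with its first derivatives. It therefore contributes nothing to the Euler--Lagrange expression along an isotropic curve. We have proved the following.

\begin{theorem}
The fields $(g,F)$ possess an admissible pair if and only if they are locally of the form (\ref{normal}). In all these fields, stationary or not, the Jacobi--Maupertuis principle holds: a future-directed $G$-isotropic curve is a world line, up to parametrization, if and only if its projection to $\Sigma$ is an extremal of
\[
 \int\Big(\sqrt{h_{ij}(x)\,dx^idx^j}+b_i(x)\,dx^i\Big).
\]
\end{theorem}

For the pairs (\ref{stat}) this is the principle of \cite{Jac,CGM}.

\medskip
n9. One cone contains one speed at each point, so a description of all motions needs a family of cones. We fix the frame $U$ and count the admissible functions $\gamma$.

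By (\ref{kin}), the first equation (\ref{adm}) holds if and only if $\Lie_Uq=2\kappa q$ for some function $\kappa$, and $U\gamma=-\kappa(\gamma-\gamma^{-1})$. The former condition says that $U$ is free of shear, and it determines $\kappa$ independently of $\gamma$. For such a frame put $\rho=\kappa U^\flat$ and $\sigma=a-\rho$. Then (\ref{adm}) is equivalent to the single equation
\begin{equation}\label{pfaff}
 d\gamma=\gamma\sigma-\El+\gamma^{-1}\rho .
\end{equation}
Along any path this is an ordinary differential equation. So two distinct solutions differ at every point of $M$.

Take the exterior derivative of (\ref{pfaff}), eliminate $d\gamma$ by (\ref{pfaff}), and multiply by $\gamma^2$. The result is
\begin{equation}\label{cubic}
 \gamma^3d\sigma-\gamma^2(d\El+\El\wedge\sigma)+\gamma\,(d\rho+2\rho\wedge\sigma)+\El\wedge\rho=0 .
\end{equation}
This is a cubic in $\gamma$ whose coefficients depend only on $g$, $F$ and $U$. If (\ref{pfaff}) has four solutions, the cubic vanishes identically. By the Frobenius theorem, (\ref{pfaff}) then has a local solution for every initial value $\gamma_0>1$ at every point.

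Three solutions do not suffice. Near $t=0$, $x=1/4$ put
\begin{gather*}
 g=N^2dt^2-R^2(dx^2+dy^2+dz^2),\qquad F=dW\wedge dt,\qquad U=N^{-1}\partial_t,\\
 W=\frac{1-t^2}{x+2t},\qquad N^2=W^2-3W+1,\qquad R^2=\frac{N^2}{W}.
\end{gather*}
Let $N\gamma$ be $W-1$, $W+t$ or $W+1$. In each case $B=0$. The coefficient $(\gamma^2-1)R^2$ of $h$ equals $1$, $3-x$ or $5$ respectively, and does not depend on $t$. At $t=0$, $x=1/4$ we have $W=4$ and $N^2=5$, so the three functions are distinct and exceed $1$. They are therefore admissible.

At the same point $\partial_tW=-32$ and $\partial_xW=-16$. Since $R^2=W-3+W^{-1}$, both $\kappa=\partial_tR/(NR)$ and $\El=-N^{-1}\partial_xW\,dx$ are nonzero. Hence $\El\wedge\rho\ne0$, and (\ref{cubic}) excludes a fourth solution.

\begin{theorem}
If four distinct functions $\gamma$ are admissible with one frame $U$, then every world line is an isotropic geodesic of a $K$-geometry with that frame, near any point where it is not tangent to $U$. There are fields and frames with exactly three admissible functions.
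\end{theorem}

In kinetic terms, four invariant spheres of velocities already imply the continuum of invariant spheres that an isotropic distribution function provides in \cite{EGS}.

\medskip
n10. We turn to the wave properties. The geodesics leave the one-forms $\phi,\chi$ in (\ref{D}) free, and the wave equation will fix them. Put
\begin{gather*}
 C=A-\theta,\qquad \Pi_\mu=i\hbar\partial_\mu+A_\mu,\\
 P_\mu=i\hbar\partial_\mu+C_\mu,\qquad T=U^\mu\Pi_\mu-\gamma .
\end{gather*}
With $|g|=|\det g_{\mu\nu}|$, the Klein--Gordon operator is
\[
 {\cal K}=|g|^{-1/2}\,\Pi_\mu\,|g|^{1/2}g^{\mu\nu}\,\Pi_\nu-1 .
\]

For any covector $\pi$ and number $s$,
\begin{equation}\label{alg}
 g^{-1}(\pi,\pi)-s^2=G^{-1}(\pi-s\theta,\pi-s\theta)-p^{-2}\big(\pi(U)-\gamma s\big)^2 .
\end{equation}
Indeed, the components of $\pi$ orthogonal to $U$ contribute equally to both sides. With $\pi_0=\pi(U)$, what remains is the identity $(\gamma\pi_0-s)^2-(\pi_0-\gamma s)^2=p^2(\pi_0^2-s^2)$.

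Polarize (\ref{alg}), and apply it to the pairs $(\Pi\psi,\psi)$ and $(\overline{\Pi\psi'},\overline{\psi'})$, where $\psi'$ has compact support. Integration by parts with the volume element of $g$ gives
\begin{equation}\label{op}
 {\cal K}\psi=|g|^{-1/2}P_\mu\big(|g|^{1/2}G^{\mu\nu}P_\nu\psi\big)-T^*p^{-2}T\psi ,
\end{equation}
where $T^*=T+i\hbar\,\nabla_\mu U^\mu$ is the formal adjoint of $T$.

Now represent the state by $\Psi=|g|^{i/(2\hbar)}\psi$, a scalar density of weight $i/\hbar$. A torsion-free connection $D$ with coefficients $\Gamma^\omega_{\mu\nu}$ acts on it by the usual rule $D_\mu\Psi=\partial_\mu\Psi-(i/\hbar)\Gamma^\nu_{\mu\nu}\Psi$. Writing $P'_\mu=i\hbar\partial_\mu+\Gamma^\nu_{\mu\nu}-\partial_\mu\ln|g|^{1/2}$, we find
\[
 -\hbar^2|g|^{-i/(2\hbar)}G^{\mu\nu}D_\mu D_\nu\Psi
 =G^{\mu\nu}P'_\mu P'_\nu\psi-i\hbar\,G^{\mu\nu}\Gamma^\omega_{\mu\nu}P'_\omega\psi .
\]
This equals the first term on the right of (\ref{op}), for all $\psi$, if and only if
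\begin{equation}\label{traces}
\begin{gathered}
 \Gamma^\nu_{\mu\nu}=\partial_\mu\ln|g|^{1/2}+C_\mu,\\
 G^{\mu\nu}\Gamma^\omega_{\mu\nu}=-|g|^{-1/2}\partial_\mu\big(|g|^{1/2}G^{\mu\omega}\big).
\end{gathered}
\end{equation}
Sufficiency is seen by substitution. Necessity follows by comparing the real and imaginary parts of the coefficients of $\partial_\omega\psi$.

Insert (\ref{D}) into (\ref{traces}), and use $|G|^{1/2}=v|g|^{1/2}$. With $\xi=G^{-1}\theta$ and $\eta=\iota_\xi H$, the two conditions become
\[
 5\phi+\chi+\tfrac12\eta=C-d\ln v,\qquad 2\phi+4\chi-\eta=d\ln v .
\]
Their unique solution is
\begin{equation}\label{sol}
 \phi=\frac{4C-5\,d\ln v-3\eta}{18},\qquad
 \chi=\frac{-2C+7\,d\ln v+6\eta}{18}.
\end{equation}
Finally, for the stationary pairs (\ref{stat}) we have $T=(i\hbar Z-E)/|Z|$. This proves the following.

\begin{theorem}
For each admissible pair and each choice of the potential $A$, there is exactly one torsion-free connection $D$ such that $(G,D)$ is a $K$-geometry and
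\[
 {\cal K}\psi=-\hbar^2|g|^{-i/(2\hbar)}\,G^{\mu\nu}D_\mu D_\nu\Psi-T^*p^{-2}T\psi
\]
for all $\psi$. It is given by (\ref{D}) and (\ref{sol}), is real, and does not depend on $\hbar$. For a stationary pair (\ref{stat}) and states with $i\hbar Z\psi=E\psi$, the Klein--Gordon equation is equivalent to the free wave equation
\begin{equation}\label{free}
 G^{\mu\nu}D_\mu D_\nu\Psi=0 .
\end{equation}
\end{theorem}

In a time-dependent field the equations $T\psi=0$ and ${\cal K}\psi=0$ need not be compatible, and we claim less. For $\psi=\alpha e^{-iS/\hbar}$ with $US+A(U)=\gamma$, we have $T\psi=i\hbar(U\alpha)e^{-iS/\hbar}$, so $T^*p^{-2}T\psi=O(\hbar^2)$. For such waves the two equations have the same eikonal equation and the same first transport equation.

The Schr\"odinger equation is obtained in the same way. In flat space take a static potential $A=-\Phi\,dt+{\bf A}\cdot d{\bf x}$. In the region $\Phi<E$ use (\ref{D}) and (\ref{sol}) with the data
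\begin{gather*}
 v^2=2(E-\Phi),\qquad G=v^2dt^2-d{\bf x}^2,\\
 \theta=dt,\qquad C=A+\tfrac12v^2dt,\qquad H=dC .
\end{gather*}
For $u=(1,\dot{\bf x})$, isotropy means that the Newtonian energy is $E$. The time component of $\nabla^G_uu=\hat Hu$ is an identity, and the spatial part is Newton's equation $\ddot{\bf x}=-\operatorname{grad}\Phi+\dot{\bf x}\times\operatorname{curl}{\bf A}$. On states of energy $E$ we have $P_t\psi=v^2\psi$, so (\ref{free}) becomes $\frac12(-i\hbar\operatorname{grad}-{\bf A})^2\psi+\Phi\psi=E\psi$.

\medskip
n11. In \cite{K} the wave field is an ordinary one-form $k$ obeying the de Rham equation. For any fixed equation with principal part $G^{\mu\nu}\partial_\mu\partial_\nu$, the high-frequency rays are the isotropic geodesics of $\nabla^G$, whatever the torsion and nonmetricity. So this version has the right rays only if $(G,\nabla^G)$ is itself a $K$-geometry. We determine when that happens.

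By (\ref{H}), every isotropic vector must then be an eigenvector of $\hat H$. The cone is not contained in a finite union of proper subspaces, so $\hat H$ is a multiple of the identity. Being skew, it vanishes, and $F=d\theta$. Conversely, (\ref{H}) shows that $F=d\theta$ is sufficient for an admissible pair.

In this case the isotropic world lines satisfy $\nabla^G_uu=0$ and $G(\xi,u)=1$. Differentiating the second equation gives $(\Lie_\xi G)(u,u)=0$ on the cone. Hence $\xi=U/(\gamma v^2)$ is a timelike conformal Killing field of $G$.

Now let $G$ be any Lorentzian metric with a timelike conformal Killing field $\xi$, and put
\begin{equation}\label{LC}
 \theta=G(\xi,\cdot),\qquad g=G+\theta\otimes\theta,\qquad F=d\theta .
\end{equation}
Then $g$ is Lorentzian, and we orient it by $\xi$. All nonzero $G$-isotropic vectors are timelike for $g$. Along an affinely parametrized isotropic geodesic of $G$, the quantity $\theta(u)$ is a nonzero constant, which we scale to $1$. Then $g(u,u)=1$, and (\ref{EL}) reduces to (\ref{lor}). We have proved the following.

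\begin{theorem}
Let $F\neq0$ on a dense set. A $K$-geometry with neither torsion nor nonmetricity exists if and only if the fields have the form (\ref{LC}), where $\xi$ is a timelike conformal Killing field of $G$.
\end{theorem}

For these fields the gauge $A=\theta$ gives $C=0$, and (\ref{free}) is the ordinary d'Alembert equation for $\psi$ in the metric $G/v$. The de Rham operator commutes with $d$, so $k=d\psi$ satisfies the de Rham equation of that metric, as \cite{K} requires.

In an inertial frame of Minkowski space, $H=d(\gamma-\gamma^{-1})\wedge dt+B$. This vanishes only if $F=0$, which is why Sec.~10 uses a density in place of an ordinary form.

In curved space-time there are solutions of the Einstein--Maxwell equations with $H=0$ and $F\ne0$. Take the exterior Reissner--Nordstr\"om field, with horizon radii $r_+>r_->0$ and charge $Q=\sqrt{r_+r_-}$, and a particle with $e=m$ in geometric units:
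\[
 g=f_+f_-\,dt^2-\frac{dr^2}{f_+f_-}-r^2d\Omega^2,\qquad
 A=-\frac Qr\,dt,\qquad f_\pm=1-\frac{r_\pm}{r}.
\]
For $E=\sqrt{r_+/r_-}$, formula (\ref{stat}) gives $\gamma=E\sqrt{f_-/f_+}>1$ throughout $r>r_+$. Then $\theta=E^{-1}f_+\,dt=A+E^{-1}dt$, so $F=d\theta$. The world lines of this energy are therefore exactly the light rays of
\[
 G=\Big(1-\frac{r_-}{r_+}\Big)f_+\,dt^2-\frac{dr^2}{f_+f_-}-r^2d\Omega^2 .
\]

Thus a particle in a nonvanishing electromagnetic field can be described by isotropic geodesics in four dimensions precisely in the fields (\ref{normal}), and by Levi-Civita geodesics precisely in the fields (\ref{LC}). In every stationary field, one torsion-free connection gives both the world lines of a given energy and the exact wave equation at that energy. These results concern the classically allowed region $\gamma>1$. The quadratic Dirac equation, also mentioned in \cite{K}, is not treated here.

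\end{document}
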